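\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{The number of additive perfect codes in Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameters of additive $1$-perfect codes in the Doob graphs $D(m,n'+n'')$ are known. We strengthen this existence theorem to an enumeration. With $N=6m+3n'+3n''+1$ and $u=3n'+n''+1$, the number of nonequivalent codes is
$\bigl(\frac{N-2u}{2\e^2}\bigr)^{m}\bigl(\frac{u}{2\e^2}\bigr)^{n'}\exp(O(N^{1-c}))$,
uniformly over all admissible parameters, where $c>0$ is an absolute constant. For large $N$, we also characterize the ways in which the last $n'+n''$ components of a check matrix can be prescribed. In addition, we prove that $D(7,0+7)$ contains exactly $888$ nonequivalent additive $1$-perfect codes.
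\end{abstract}

\section{Introduction}

A $1$-perfect code in a graph is a set of vertices whose radius-$1$ balls partition the vertex set. Once the parameters of such codes in a family of graphs are known, it is natural to ask how many codes there are. We study this question for additive codes in the Doob graphs $D(m,n)$, the Cartesian products of $m>0$ Shrikhande graphs and $n$ complete graphs $K_4$.

The first perfect codes in Doob graphs are due to Koolen and Munemasa \cite{KM}. Krotov \cite{K16} introduced additive codes, found necessary conditions on their parameters, and constructed a part of the family. Shi, Huang, and Krotov \cite{SHK} proved that the conditions are sufficient. They left two problems: to construct quasi-cyclic codes in every odd dimension, and to find the number of nonequivalent additive $1$-perfect codes for any admissible parameters, in particular in $D(7,0+7)$. The first problem was solved in \cite{SLKO}. The existence of unrestricted and of multifold $1$-perfect codes was settled in \cite{K20} and \cite{Bes}. On the second problem, \cite{SHK,SLKO} give two nonequivalent codes in a one-parameter subfamily, and \cite{SHK} exhibits one more code in $D(7,0+7)$. We know of no earlier lower bound that grows with the length. In the Hamming case $m=n''=0$, the problem amounts to counting binary line spreads. The logarithm of their number was found asymptotically in \cite{PTT}, and a sharper formula follows from \cite[Corollary~1.3]{KSS}.

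Let $\nu(m,n',n'')$ be the number of nonequivalent additive $1$-perfect codes in $D(m,n'+n'')$. The main theorem of \cite{SHK} says when $\nu\ge1$. We show that, for all these parameters,
\begin{equation}\label{eq:main}
\nu(m,n',n'')=\Bigl(\frac{N-2u}{2\e^2}\Bigr)^{m}\Bigl(\frac{u}{2\e^2}\Bigr)^{n'}\exp\bigl(O(N^{1-c})\bigr),
\end{equation}
where $N=6m+3n'+3n''+1$ and $u=3n'+n''+1$ (Theorem~\ref{t:count}). The proof goes through a stronger existence statement for large $N$: the part of a check matrix that corresponds to the components $K_4$ can be chosen freely, subject to disjointness and one necessary congruence (Theorem~\ref{t:ext}). We also show that $\nu(7,0,7)=888$ (Theorem~\ref{t:888}). Thus the second problem of \cite{SHK} is answered asymptotically in general and exactly in the case singled out there.

We follow Keevash's scheme for counting designs \cite{Kee}, which combines an entropy upper bound with a random greedy process and absorption. Absorption is supplied by the random Hall--Paige theorem of M\"uyesser and Pokrovskiy \cite{MP}. It does not apply directly, because our blocks consist of pairs $\pm a$ and must avoid a subgroup that can have positive density. The main work is to overcome this.

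Section~2 gives the background and three lemmas on matchings. Formula \eqref{eq:main} is proved in Section~3. The codes in $D(7,0+7)$ are counted in Section~4, and Section~5 lists what remains open. All implied constants are absolute.

\section{Preliminaries}

\subsection{Additive $1$-perfect codes in Doob graphs}

The Shrikhande graph is the Cayley graph on $\Z_4^2$ with connecting set $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. Representing $n'$ copies of $K_4$ on $\Z_2^2$ and $n''$ copies on $\Z_4$, we obtain $D(m,n'+n'')$ as a Cayley graph on
\[
V=(\Z_4^2)^m\times(\Z_2^2)^{n'}\times\Z_4^{n''}.
\]
A code is \emph{additive} if it is a subgroup of $V$. Two codes are \emph{equivalent} if an automorphism of the graph maps one onto the other.

\begin{lemma}[\cite{K16,SHK}]\label{l:known}
For $m>0$, an additive $1$-perfect code in $D(m,n'+n'')$ exists if and only if, for some even $\Gamma\ge0$ and some $\Delta\ge2$,
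\[
2m+n'+n''=\frac{2^{\Gamma+2\Delta}-1}{3},\qquad 3n'+n''=2^{\Gamma+\Delta}-1,\qquad 1\ne n''\le 2^\Delta-1 .
\]
\end{lemma}

We call such parameters \emph{admissible} and put
\[
G=\Z_4^\Delta\times\Z_2^\Gamma,\qquad U=\{g\in G:2g=0\},\qquad W=2G .
\]
Then $|G|=N$ and $|U|=u$. For $w=|W|=2^\Delta$ we have $N=uw$ and $n''<w\le\sqrt N\le u$.

\subsection{Partitions and equivalence}

We consider three kinds of \emph{blocks} in $G$:
\begin{itemize}
\item \emph{sixtuples} $\{\pm a,\pm b,\pm(a+b)\}$, where $a$, $b$, $a+b$ have order $4$;
\item \emph{lines} $\{a,b,a+b\}$, where $a$, $b$, $a+b$ have order $2$;
\item \emph{cyclic triples} $\{a,2a,-a\}$, where $a$ has order $4$.
\end{itemize}
A \emph{perfect partition} is a partition of $G\setminus\{0\}$ into $m$ sixtuples, $n'$ lines, and $n''$ cyclic triples.

An additive code $C$ is $1$-perfect exactly when the syndrome map $V\to V/C$ is a bijection on the ball of radius $1$ around $0$. In that case $V/C$ has $N$ elements, $u-1$ of them of order $2$, so $V/C\cong G$. The weight-$1$ words of each component are mapped onto a block, and these blocks form a perfect partition (cf.\ \cite{K16,SHK,SLKO}). Conversely, generators of the blocks of a perfect partition are the columns of a check matrix of an additive $1$-perfect code. A graph automorphism need not be additive, so the next statement requires a proof.

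\begin{lemma}\label{l:equiv}
The number $\nu(m,n',n'')$ equals the number of orbits of $\Aut G$ on the perfect partitions.
\end{lemma}

\begin{proof}
Two check matrices that give the same partition differ by a permutation of components of the same kind and by group automorphisms of components that preserve the connecting sets. Hence partitions in one orbit give equivalent codes.

Conversely, let $h,h':V\to G$ be syndrome maps of codes $C,C'$, and let a graph automorphism $\varphi$ send $C$ to $C'$. After a translation by a codeword, $\varphi(0)=0$. An automorphism of a Cartesian product of connected prime graphs permutes isomorphic factors and acts on each factor by an automorphism \cite[Chapter~6]{HIK}. The stabilizer of $0$ in the automorphism group of the Shrikhande graph has order $12$ and consists of automorphisms of $\Z_4^2$. So $\varphi(x|y)=(\alpha(x)|\beta(y))$, where $\alpha$ is a group automorphism of $V_1=(\Z_4^2)^m$ and $\beta(0)=0$.

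The sixtuples generate $G$. Indeed, if $u=4$, then $G=\Z_4^2$ and one sixtuple suffices. If $u\ge8$, they cover at least $N-u-2(w-1)>N/2$ elements. Thus $h(V_1)=h'(V_1)=G$. Since $\alpha(C\cap V_1)=C'\cap V_1$, there is $\theta\in\Aut G$ with $h'\alpha=\theta h$ on $V_1$. Given $y$, choose $x\in V_1$ with $(x|y)\in C$. Then
\[
h'(0|\beta(y))=-h'(\alpha(x)|0)=-\theta h(x|0)=\theta h(0|y).
\]
Hence $h'\varphi=\theta h$, and $\theta$ maps the partition of $C$ to that of $C'$.
\end{proof}

\subsection{Matchings}

In this paper, a \emph{hypergraph} has edges of size $3$, and any two of its vertices lie in at most two edges. The next lemma is a case of Luria's entropy bound \cite[Theorem~3.1]{Lur}; we repeat the argument to obtain an explicit error term.

\begin{lemma}\label{l:upper}
A hypergraph with $\ell$ vertices and all degrees at most $d$ has at most $(d/\e^2)^{\ell/3}\exp(O(\ell/\sqrt d))$ perfect matchings.
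\end{lemma}

\begin{proof}
Let $\mathcal M$ be a uniformly random perfect matching, and let $\mathcal M_v$ be its edge through $v$. Give the vertices independent uniform labels in $[0,1]$, and reveal the edges $\mathcal M_v$ in decreasing order of the labels. Let $b_v$ be the number of edges through $v$ that share at least two vertices with an edge of $\mathcal M$. There are at most $2\ell$ such edges in all, so $\sum_v b_v\le6\ell$.

Fix $\mathcal M$ and the label $t$ of $v$. With probability $1-t^2$, the edge $\mathcal M_v$ is already known when $v$ is reached. Otherwise, it is one of the edges through $v$ that miss all revealed edges. An edge through $v$ not counted by $b_v$ meets two edges of $\mathcal M\setminus\{\mathcal M_v\}$, so it has this property with conditional probability $t^6$. By the chain rule and concavity of the logarithm, the entropy of $\mathcal M$ is at most
\[
\mathbb E\sum_v\int_0^1t^2\ln(b_v+dt^6)\,\mathrm dt\le\ell\int_0^1t^2\ln(6+dt^6)\,\mathrm dt
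=\frac\ell3(\ln d-2)+\frac\ell3\int_0^1\ln\Bigl(1+\frac6{ds^2}\Bigr)\mathrm ds .
\]
The last integral is at most $\pi\sqrt{6/d}$.
\end{proof}

The lower bound comes from the standard analysis of the random greedy process, see \cite{BB,Kee}. It is short in our dense setting.

\begin{lemma}\label{l:greedy}
Let $\ell$ be large, $\delta=\ell^{-1/4}$, $d\ge\ell/5$, and $k=\lfloor(\ell-\ell^{0.99})/3\rfloor$. A hypergraph with $\ell$ vertices and all degrees $(1\pm\delta)d$ has at least $(d/\e^2)^k\exp(-O(\ell^{0.99}))$ matchings of size $k$.
\end{lemma}

\begin{proof}
Note that $d\le2\ell$. Repeatedly choose a uniformly random edge and delete its vertices, and let $H_i$ be the hypergraph after $i$ steps. For $i\le k$, put
\[
t_i=1-3i/\ell\ge\ell^{-0.01},\qquad \varepsilon_i=2\delta t_i^{-12}\le2\ell^{-0.13},\qquad E_i=\varepsilon_i\,dt_i^2=2\delta dt_i^{-10}.
\]
Call $H_i$ \emph{good} if all its degrees are $dt_i^2\pm E_i$. A good $H_i$ has $(1\pm\varepsilon_i)\ell dt_i^3/3$ edges.

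Let $v$ be a vertex of a good $H_i$. Let $\xi\le6$ be the number of edges $\{v,x,y\}$ of $H_i$ such that the next chosen edge contains $x$ or $y$. For each $\{v,x,y\}$, there are $\deg x+\deg y-O(1)$ such choices. Therefore
\[
\mathbb E\,\xi=\frac{6dt_i}{\ell}(1\pm4\varepsilon_i).
\]
If $v$ survives, its degree decreases by $\xi$; we use the same rule formally at the step that deletes $v$. For $Z_i=\deg_{H_i}v-dt_i^2$, we get
\[
|\mathbb E(Z_{i+1}-Z_i)|\le\frac{48\,\delta dt_i^{-11}}{\ell}+\frac{9d}{\ell^2}\le\frac{60\,\delta dt_i^{-11}}{\ell}\le E_{i+1}-E_i .
\]
Thus the sequences $\pm Z_i-E_i$, stopped when $v$ is deleted or $H_i$ is not good, are supermartingales. Their increments are $O(1)$, and they start at or below $-\delta d$. By Azuma's inequality, each becomes positive with probability $\exp(-\Omega(\sqrt\ell))$. So $H_0,\dots,H_k$ are all good with probability at least $1/2$.

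It follows that there are at least $\frac12\prod_{i<k}\bigl((1-\varepsilon_i)\ell dt_i^3/3\bigr)$ sequences of $k$ disjoint edges. Now divide by $k!\le\e\ell\,(\ell/3\e)^k$ and use $\sum_{i<k}\ln t_i\ge\frac\ell3\int_0^1\ln t\,\mathrm dt=-\ell/3$. This gives at least $(\e d)^k\e^{-\ell}\exp(-O(\ell^{0.87}))$ matchings, as required.
\end{proof}

Finally, we quote the abelian case of the random Hall--Paige theorem, with the third set negated. A \emph{$p$-random} subset contains each element independently with probability $p$.

\begin{lemma}[{\cite[Theorem~1.1]{MP}}]\label{l:MP}
Let $B$ be an abelian group of order $\ell$, let $p\ge\ell^{-1/10^{105}}$, and let $R_1,R_2,R_3$ be independent $p$-random subsets of $B$. With probability tending to $1$ as $\ell\to\infty$, the following holds. If $X_1,X_2,X_3\subseteq B$ have the same size,
\[
\sum_{i=1}^3|X_i\mathbin\triangle R_i|\le\frac{p^{10^{30}}\ell}{(\log\ell)^{10^{30}}},\qquad\text{and}\qquad\sum_{i=1}^3\sum_{x\in X_i}x=0,
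\]
then the disjoint union of $X_1,X_2,X_3$ can be split into triples $(x_1,x_2,x_3)$ with $x_i\in X_i$ and $x_1+x_2+x_3=0$.
\end{lemma}

\section{Main construction}

We first encode sixtuples and lines as edges of a hypergraph. Next we set aside a random reserve of vertices in three cosets of a subgroup, and restore the regularity of the remaining hypergraph. Then we show that the reserve completes every nearly perfect matching. The count of the codes follows.

\subsection{The hypergraph of blocks}

We treat two cases together.
\begin{itemize}
\item[(S)] $A=G$, and the vertices are the pairs $\pm a$ with $a$ of order $4$.
\item[(L)] $A=U$, and the vertices are the nonzero elements $a=\pm a$.
\end{itemize}
Let $M=|A|$, and let $\Omega$ be the vertex set. Three vertices $\pm a,\pm b,\pm c$ form an edge of $H$ if $a+b+c=0$ for some choice of the signs. Such vertices are automatically distinct. The edges are the sixtuples in case (S) and the lines in case (L).

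Two vertices $\pm a,\pm b$ can be completed to an edge only by $\pm(a+b)$ or $\pm(a-b)$. In case (S), the signs in $a+b+c=0$ are determined up to a common sign, and for a given $a$ we can take any $b\notin U\cup(a+U)$. So $H$ is regular of degree
\[
d=\frac{N-2u}{2}\ \text{ in case (S)},\qquad d=\frac{u-2}2\ \text{ in case (L)} .
\]
In both cases, $M/4\le d\le M/2$ and $|\Omega|\ge3M/8$.

A set $Y$ of vertices has a well-defined sum $\Sigma(Y)\in A/2A$, because $-a\equiv a \pmod{2A}$. Every edge has sum $0$. Also $\Sigma(\Omega)=0$. This is clear in case (L). In case (S), every coset of $W$ outside $U$ contains an even number $w/2$ of vertices.

\begin{proposition}\label{p:main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $M$. Let $F\subset\Omega$ with $|F|\le M^{2/3}$, and assume that
\begin{itemize}
\item[\rm(i)] $|\Omega\setminus F|=3k_0$ for an integer $k_0$;
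\item[\rm(ii)] $\Sigma(F)=0$;
\item[\rm(iii)] in case {\rm(S)} with $\Delta=2$, the three cosets of $U$ other than $U$ contain equally many vertices of $F$.
\end{itemize}
Then $H-F$ has $(d/\e^2)^{k_0}\exp(O(M^{1-c}))$ perfect matchings.
\end{proposition}

The upper bound is Lemma~\ref{l:upper}. The next three subsections prove the lower bound.

\subsection{The reserve}

Write $A=B\times Q$, where $Q=\Z_4^2$ in case (S) and $Q=\Z_2^2$ in case (L). Then $|B|\ge M/16$. In $Q$, take
\[
s_1=(1,0),\qquad s_2=(0,1),\qquad s_3=(-1,-1).
\]
Every element of $Q$ has the form $\pm s_i\pm s_j$, with independent signs and with $i=j$ allowed.

For $x\in B$, let $[x]_i$ be the vertex $\pm(x,s_i)$, and put $C_i=\{[x]_i:x\in B\}$. The sets $C_1,C_2,C_3$ are disjoint copies of $B$. Let $C_0$ be the set of vertices of the form $\pm(z,0)$. It is empty in case (S) with $\Delta=2$; otherwise $|C_0|\ge M/64$. We distinguish two kinds of edges:
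\begin{itemize}
\item edges of the \emph{first kind} are $\{[x_1]_1,[x_2]_2,[x_3]_3\}$ with $x_1+x_2+x_3=0$;
\item edges of the \emph{second kind} are $\{\pm(z,0),[x]_i,[x+z]_i\}$ with $\pm(z,0)\in C_0$.
\end{itemize}
Every vertex of $C_1\cup C_2\cup C_3$ lies in $|B|$ edges of the first kind and in the same number $d_1\le|B|$ of edges of the second kind. Every vertex of $C_0$ lies in the same number $d_0\ge|B|$ of edges of the second kind.

Put
\[
p=M^{-1/10^{106}},\qquad q=M^{-0.005}.
\]
Form a random set $R$ by including each vertex of $C_1\cup C_2\cup C_3$ with probability $p$ and each vertex of $C_0$ with probability $q$, all independently. With probability tending to $1$, it has the following properties.
\begin{itemize}
\item[(a)] $|R\cap C_i|=p|B|+O(M^{2/3})$ for $i=1,2,3$, and $|R\cap C_0|=q|C_0|+O(M^{2/3})$.
\item[(b)] For every vertex $v=\pm(z,s)$ and all $i,j$ with $s=\pm s_i\pm s_j$, at least $p^2|B|/4$ edges consist of $v$, a vertex of $R\cap C_i$, and a vertex of $R\cap C_j$.
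\item[(c)] For all $x_0,z_1,z_2\in B$ with $z_1,z_2\ne0$, there are at least $p^4|B|/2$ elements $x\in B$ such that
\begin{equation}\label{eq:four}
[x]_1,\quad[x+z_1]_1,\quad[x_0-x]_2,\quad[x_0-x+z_2]_2
\end{equation}
all belong to $R$.
\item[(d)] The sets $R_i=\{x:[x]_i\in R\}$, $i=1,2,3$, satisfy the conclusion of Lemma~\ref{l:MP}.
\end{itemize}
Property (d) is Lemma~\ref{l:MP}. For (b), write $s=\epsilon s_i+\epsilon's_j$ with $\epsilon,\epsilon'=\pm1$. Each of the $|B|$ solutions of $\epsilon x+\epsilon'y=z$ gives an edge $\{v,[x]_i,[y]_j\}$, and an edge arises at most twice. So the expected count in (b) is at least $p^2|B|/2$. The expected count in (c) is $p^4|B|$.

Each count in (a)--(c) is a function of $O(M)$ independent trials, and one trial changes it by at most $2$. By the bounded differences inequality, it is within $M^{2/3}$ of its mean except with probability $\exp(-\Omega(M^{1/3}))$. A union bound over the $O(M^3)$ counts gives (a)--(c).

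\subsection{Restoring regularity}

Deleting $R$ changes the degrees unevenly, by $O(pM)$, which is too much for Lemma~\ref{l:greedy}. We correct this by weighting the edges, a device known as regularity boosting (see, e.g., \cite[Section~2.2]{KSS}). Here the weights can be written down explicitly.

Let $\rho(v)$ be the probability that $v\notin R$. Put
\[
\beta=\frac{qd}{d_0}\quad(\beta=0\text{ if }C_0=\emptyset),\qquad\alpha=\frac{pd-\beta d_1}{|B|}.
\]
Both numbers are $O(p)$. Let $g(T)=1-\alpha$ for edges $T$ of the first kind, $g(T)=1-\beta$ for edges of the second kind, and $g(T)=1$ for all other edges. Then
\begin{equation}\label{eq:g}
\sum_{T\ni v}g(T)=d\rho(v)\qquad\text{for all }v\in\Omega .
\end{equation}
The numbers $f(T)=g(T)/\prod_{v\in T}\rho(v)$ are $1+O(p)$. So there is $\kappa=1-O(p)$ with $0\le\kappa f(T)\le1$ for all $T$. Keep each edge $T$ with probability $\kappa f(T)$, independently of the other edges and of $R$.

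Fix $v$, and count the kept edges through $v$ whose other two vertices are outside $R$. By \eqref{eq:g}, the expectation of this count is
\[
\sum_{T\ni v}\kappa f(T)\prod_{x\in T\setminus\{v\}}\rho(x)=\frac\kappa{\rho(v)}\sum_{T\ni v}g(T)=\kappa d .
\]
The count depends on $O(M)$ trials, each changing it by at most $2$. As above, all these counts are $\kappa d+O(M^{2/3})$ with probability tending to $1$. We fix an outcome for which this and (a)--(d) hold.

Let $H'$ be the hypergraph of kept edges induced on $\Omega\setminus(R\cup F)$. It has $\ell=|\Omega|-O(pM)$ vertices. Deleting $F$ changes a degree by at most $2|F|$, so all degrees of $H'$ are $\kappa d+O(M^{2/3})$. By Lemma~\ref{l:greedy}, $H'$ has at least
\begin{equation}\label{eq:near}
(\kappa d/\e^2)^k\exp(-O(M^{0.99}))
\end{equation}
matchings of size $k=\lfloor(\ell-\ell^{0.99})/3\rfloor=k_0-O(pM)$.

\subsection{Completing a matching}

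\begin{lemma}\label{l:complete}
Every matching of size $k$ in $H'$ is contained in a perfect matching of $H-F$.
\end{lemma}

\begin{proof}
We add edges in four steps. By (i) and (ii), at every moment the set of uncovered vertices of $H-F$ has cardinality divisible by $3$ and sum $0$ in $A/2A$.

Steps 1--3 use $O(qM)$ vertices of $R$, and $|F|=O(qM)$. An unavailable vertex excludes at most two of the choices in (b) or (c). Since $qM=o(p^4M)$, a choice that avoids $F$ and all used vertices always exists.

\emph{Step 1: the vertices outside the reserve.} There are $O(M^{0.99})$ uncovered vertices in $H'$. Using (b), cover them one by one by edges whose other two vertices are in $R\cap(C_1\cup C_2\cup C_3)$. All vertices that remain uncovered are in $R$. Let $y_i$ of them be in $C_i$. By (a),
\[
y_i=p|B|+O(M^{0.99})\quad(i=1,2,3),\qquad y_0=q|C_0|+O(M^{2/3}).
\]
The $Q$-component of the sum condition says that $y_1s_1+y_2s_2+y_3s_3\in2Q$. Hence $y_1\equiv y_2\equiv y_3\pmod2$.

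\emph{Step 2: equalizing the cardinalities.} Suppose that $C_0=\emptyset$, that is, we are in case (S) with $\Delta=2$. Every edge has one vertex in each nontrivial coset of $U$, and $C_1,C_2,C_3$ lie in different cosets. So $y_1=y_2=y_3$ by (iii), and nothing has to be done.

Otherwise, put
\[
r=\frac{y_1+y_2+y_3-2y_0}{3},\qquad k_i=\frac{y_i-r}{2}\quad(i=1,2,3).
\]
The number $r$ is an integer because $3$ divides $y_0+y_1+y_2+y_3$. It has the same parity as $y_1,y_2,y_3$, so the $k_i$ are integers. Moreover, $k_1+k_2+k_3=y_0$, and $k_i=y_0/3+O(M^{0.99})$ is positive because $y_0=\Theta(M^{0.995})$.

Assign $k_i$ of the uncovered vertices of $C_0$ to $C_i$. Using (b) with $0=s_i-s_i$, cover each of them by an edge with two vertices in $R\cap C_i$. This leaves exactly $r$ vertices in each of $C_1,C_2,C_3$. If $2B\ne0$, we postpone to Step~3 the choice of these edges for one vertex $\pm(z_1,0)$ assigned to $C_1$ and one vertex $\pm(z_2,0)$ assigned to $C_2$.

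\emph{Step 3: correcting the sum.} Let $\sigma\in B$ be the sum of the elements $x$ over all uncovered vertices $[x]_i$, $i=1,2,3$. If $2B=0$, the sum condition already gives $\sigma=0$. If $2B\ne0$, then $C_0\ne\emptyset$, and the sum condition gives $\sigma=z_1+z_2+2x_0$ for some $x_0\in B$. By (c), choose $x$ such that the four vertices \eqref{eq:four} are available. They form two edges of the second kind with $\pm(z_1,0)$ and $\pm(z_2,0)$. Their $B$-coordinates add up to $2x_0+z_1+z_2=\sigma$. So, after these two edges are added, the new value of $\sigma$ is $0$.

\emph{Step 4: absorption.} The uncovered vertices now correspond to sets $X_i\subseteq R_i$, $i=1,2,3$, of equal size and total sum $0$. We have
\[
\sum_{i=1}^3|R_i\setminus X_i|=O(M^{0.995})=o\bigl(p^{10^{30}}|B|/(\log|B|)^{10^{30}}\bigr).
\]
By (d), these vertices can be partitioned into edges of the first kind.
\end{proof}

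\begin{proof}[Proof of Proposition~\ref{p:main}]
By Lemma~\ref{l:complete}, each matching counted in \eqref{eq:near} extends to a perfect matching of $H-F$. One perfect matching contains $\binom{k_0}{k}\le M^{O(pM)}$ matchings of size $k$. Since $\kappa=1-O(p)$ and $k=k_0-O(pM)$, there are at least $(d/\e^2)^{k_0}\exp(-O(pM\log M))$ perfect matchings. Any $c$ with $0<c<10^{-106}$ will do.
\end{proof}

\subsection{The number of codes}

We can now say which partial check matrices can be completed. In the theorem below, the lines and the cyclic triples correspond to the columns of all $n'+n''$ components $K_4$.

\begin{theorem}\label{t:ext}
There are absolute constants $N_0$ and $c>0$ with the following property. Let $(m,n',n'')$ be admissible with $N\ge N_0$. Let $\mathcal K$ be a collection of pairwise disjoint blocks in $G$ that consists of $n'$ lines, $n''$ cyclic triples $\{a_j,2a_j,-a_j\}$, and at most $\sqrt N$ sixtuples. Then $\mathcal K$ is contained in a perfect partition if and only if
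\begin{equation}\label{eq:cong}
a_1+\dots+a_{n''}\in2G .
\end{equation}
If \eqref{eq:cong} holds, the number of such partitions is
$\bigl(\frac{N-2u}{2\e^2}\bigr)^m\exp(O(N^{1-c}))$.
\end{theorem}

\begin{proof}
The lines and the cyclic triples of $\mathcal K$ cover all $3n'+n''=u-1$ elements of order $2$. In case (S), let $F$ be the set of vertices covered by $\mathcal K$. The perfect partitions containing $\mathcal K$ correspond to the perfect matchings of $H-F$. Since $\Omega$ and all edges have sum $0$, the condition $\Sigma(F)=0$ is necessary, and it is equivalent to \eqref{eq:cong}.

Assume \eqref{eq:cong}. We have $|F|\le4\sqrt N\le N^{2/3}$. Condition (i) holds because $|\Omega|-n''=3m$; here $k_0=m-O(\sqrt N)$. If $\Delta=2$, then $n''\in\{0,3\}$ and the elements $2a_j$ are distinct, so (iii) holds. It remains to apply Proposition~\ref{p:main}.
\end{proof}

\begin{theorem}\label{t:count}
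There is an absolute constant $c>0$ such that, uniformly over all admissible $(m,n',n'')$,
\[
\nu(m,n',n'')=\Bigl(\frac{2^{\Gamma+2\Delta}-2^{\Gamma+\Delta+1}}{2\e^2}\Bigr)^{m}\Bigl(\frac{2^{\Gamma+\Delta}}{2\e^2}\Bigr)^{n'}\exp\bigl(O(N^{1-c})\bigr),\qquad N=2^{\Gamma+2\Delta}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:known}, $\nu\ge1$, so we may assume that $N$ is large. As $|\Aut G|\le N^{\log_2N}$, Lemma~\ref{l:equiv} shows that it is enough to prove the formula for the number of perfect partitions.

For the upper bound, there are at most $N^{n''}=\exp(O(\sqrt N\log N))$ choices of the cyclic triples. Given these, Lemma~\ref{l:upper} allows at most $(u/2\e^2)^{n'}\exp(O(\sqrt u))$ choices of the lines and at most $((N-2u)/2\e^2)^m\exp(O(\sqrt N))$ choices of the sixtuples.

For the lower bound, take one perfect partition, which exists by Lemma~\ref{l:known}, and keep its cyclic triples. They satisfy \eqref{eq:cong}, so the set $X=\{2a_1,\dots,2a_{n''}\}\subseteq W$ has sum $0$. We claim that $U\setminus(X\cup\{0\})$ has at least $(u/2\e^2)^{n'}\exp(-O(N^{1-c}))$ partitions into lines.
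\begin{itemize}
\item If $w\le\sqrt u$, then $|X|\le u^{2/3}$, and $u\ge\sqrt N$ is large. The claim follows from Proposition~\ref{p:main} in case (L) with $F=X$, since $(1-2/u)^{n'}=\Theta(1)$.
\item If $w>\sqrt u$, then $u<N^{2/3}$ and $(u/2\e^2)^{n'}=\exp(O(N^{2/3}\log N))$. The one partition into lines that we already have is enough.
\end{itemize}
By Theorem~\ref{t:ext}, each choice of the lines has $((N-2u)/2\e^2)^m\exp(O(N^{1-c}))$ completions.
\end{proof}

For example, if $\Gamma=0$, then $m=N/6-O(\sqrt N)$ and $n'=O(\sqrt N)$. For every admissible $n''$, we obtain
\[
\nu(m,n',n'')=\Bigl(\bigl(1+O(N^{-c})\bigr)\frac N{2\e^2}\Bigr)^{N/6}.
\]

\section{The additive $1$-perfect codes in $D(7,0+7)$}

Here $G=\Z_4^3$ and $U=W\cong\Z_2^3$. The nonzero elements of $W$ and the lines form the Fano plane. We reduce the classification to a count of families of permutations and then apply Burnside's lemma.

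\subsection{Reduction to the Fano plane}

Call a family $\sigma=(\sigma_p)$ \emph{odd} if, for every point $p$, $\sigma_p$ is a permutation of the three lines through $p$, and an odd number of the seven $\sigma_p$ are $3$-cycles. The group $\mathrm{GL}(W)=\mathrm{GL}_3(2)$ acts on the odd families by conjugation.

\begin{proposition}\label{p:fano}
The number $\nu(7,0,7)$ equals the number of orbits of $\mathrm{GL}_3(2)$ on the odd families.
\end{proposition}

\begin{proof}
For a point $p$, let $\Omega_p$ be the set of the four pairs $\pm a$ with $2a=p$. The group $W/\langle p\rangle$ acts on it regularly by translations. For a line $L$, let $\chi_L:W\to\Z_2$ be the homomorphism with kernel $L\cup\{0\}$. Every sixtuple consists of pairs over the three points of a line. Pairs $\pm a,\pm b,\pm c$ over the points of $L$ form a sixtuple if and only if $\chi_L(a+b+c)=0$, because changing signs adds an arbitrary element of $L\cup\{0\}$ to the sum.

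In a perfect partition, the cyclic triples use one pair $k_p$ from each $\Omega_p$, and the sixtuples use the other three. The incidence matrix of the Fano plane is invertible over $\mathbb Q$, so exactly one sixtuple lies over each line. For $p\in L$, this sixtuple contains a pair $k_p+x$ with $x\notin\langle p\rangle$. Define $\sigma_p(L)$ to be the line through $p$ and $x$. Then $\sigma_p$ is a permutation of the lines through $p$, and $\chi_L(x)=0$ exactly when $\sigma_p(L)=L$. Thus perfect partitions correspond bijectively to the pairs $(k,\sigma)$ such that
\begin{equation}\label{eq:eps}
\epsilon_L(k):=\chi_L\Bigl(\sum_{p\in L}k_p\Bigr)\equiv|\{p\in L:\sigma_p(L)\ne L\}|\pmod2\qquad\text{for every line }L .
\end{equation}

The map $\epsilon=(\epsilon_L)_L$ is affine, from a binary affine space of dimension $14$ to $\Z_2^7$. A sum of some of the $\epsilon_L$ is constant if and only if, at every point, it involves none or all of the three lines through that point. This leaves only the empty sum and the full sum. So the image of $\epsilon$ is a hyperplane, and each nonempty fibre has $2^8$ elements.

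To identify the hyperplane, let the $k_p$ be the nonzero vectors with entries $0$ and $1$. Then $\epsilon_L=1$ only for the line under $110$, $101$, $011$. So the image is given by $\sum_L\epsilon_L=1$. A permutation of three objects moves an odd number of them exactly when it is a $3$-cycle. Therefore \eqref{eq:eps} is solvable in $k$ if and only if $\sigma$ is odd, and then it has $2^8$ solutions.

The kernel of the surjection $\Aut G\to\mathrm{GL}(W)$ consists of the $2^9$ maps $a\mapsto a+\phi(2a)$, $\phi\in\operatorname{End}W$. Such a map preserves $\sigma$ and sends $k_p$ to $k_p+\phi(p)$. It fixes $k$ only if $\phi(p)\in\langle p\rangle$ for all $p$, that is, only if $\phi$ is $0$ or the identity. Hence the kernel is transitive on the $2^8$ partitions with a given odd $\sigma$. The statement now follows from Lemma~\ref{l:equiv}.
\end{proof}

\subsection{Counting the orbits}

\begin{theorem}\label{t:888}
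There are exactly $888$ nonequivalent additive $1$-perfect codes in $D(7,0+7)$.
\end{theorem}

\begin{proof}
A family fixed by $g\in\mathrm{GL}_3(2)$ is determined by one permutation $\sigma_p$ for each orbit of $g$ on the points. This permutation must commute with the action of the stabilizer of $p$ in $\langle g\rangle$ on the lines through $p$. Only orbits of odd length affect the parity of the number of $3$-cycles. Recall that $S_3$ has two $3$-cycles and four other elements.
\begin{itemize}
\item The identity fixes $(6^7-2^7)/2=139904$ odd families.
\item Each of the $21$ involutions fixes three points and has two orbits of length $2$. At one fixed point it fixes all three lines, and at the other two it acts as a transposition. The permutation at the first point must be a $3$-cycle. This gives $2\cdot2^2\cdot6^2=288$ odd families.
\item Each of the $56$ elements of order $3$ has orbits of lengths $1,3,3$, and it permutes the lines through the fixed point cyclically. The permutation at this point is the identity or a $3$-cycle. This gives $1\cdot(2\cdot4+4\cdot2)+2\cdot(4^2+2^2)=56$ odd families.
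\item Each of the $42$ elements of order $4$ has orbits of lengths $1,2,4$, and it acts as a transposition at the fixed point. It fixes no odd family.
\item Each of the $48$ elements of order $7$ is transitive on the points and fixes $2$ odd families.
\end{itemize}
By Proposition~\ref{p:fano} and Burnside's lemma,
\[
\nu(7,0,7)=\frac{139904+21\cdot288+56\cdot56+48\cdot2}{168}=\frac{149184}{168}=888 .\qedhere
\]
\end{proof}

\section{Conclusion and open problems}

For all admissible parameters, we have determined the number of nonequivalent additive $1$-perfect codes in a Doob graph up to a factor $\exp(O(N^{1-c}))$, and we have found it exactly for $D(7,0+7)$. For large $N$, congruence \eqref{eq:cong} is the only obstruction to completing a prescribed collection of disjoint lines and cyclic triples. Two questions remain open.

\begin{enumerate}
\item Our constant $c$ is very small, since it is inherited from Lemma~\ref{l:MP}. Can $\nu(m,n',n'')$ be found up to a factor $1+o(1)$? A formula of this precision is known for the related problem of counting complete mappings of groups \cite{EMM}.
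\item We have proved the sufficiency of \eqref{eq:cong} only for $N\ge N_0$. If no sixtuples are prescribed, is it sufficient for all admissible parameters?
\end{enumerate}

\end{document}
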